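# Stable equivalences of Gorenstein local rings: a short proof via endomorphism rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puthenpurakal proved that the stable category of maximal Cohen–Macaulay modules over a Gorenstein local ring detects complete intersections and their codimension, isolated singularities, and the Krull dimension of non-hypersurfaces. For hypersurfaces of multiplicity at least three, it detects the parity of the dimension. We give a short proof of all these statements from one observation: over a module-finite algebra, Matlis duality does not depend on the base ring, and length depends on it only up to a constant factor. The rings need not be Henselian, and the equivalence need not preserve triangles.

## 1. Introduction

Local rings are commutative and noetherian. A local ring is a *complete intersection* if its completion is a regular local ring modulo a regular sequence. Its *codimension* is its embedding dimension minus its dimension. A *hypersurface* is a complete intersection of codimension at most one. For a Gorenstein local ring $R$, let $\underline{\mathrm{CM}}(R)$ be the stable category of maximal Cohen–Macaulay (MCM) modules, with shift $\Sigma=\Omega^{-1}$.

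**Theorem.** *Let $A$ and $B$ be Gorenstein local rings of dimensions $a$ and $b$. Let $F\colon\underline{\mathrm{CM}}(A)\to\underline{\mathrm{CM}}(B)$ be an additive equivalence such that $F\Sigma X\cong\Sigma FX$ for each object $X$, for example a triangle equivalence.*

1. *If $A$ is a complete intersection of codimension $c$, then so is $B$.*
2. *If $A$ is not a hypersurface, then $a=b$.*
3. *If $A$ is a hypersurface and $\Omega M\not\cong M$ in $\underline{\mathrm{CM}}(A)$ for some $M$, then $a-b$ is even. Such an $M$ exists over every hypersurface of multiplicity at least three.*
4. *An MCM module $M$ is free on the punctured spectrum if and only if $FM$ is. If $A$ is an isolated singularity, then so is $B$.*
5. *Every object $X$ satisfies $\Sigma^{a-b}X\cong X$.*

### Previous proofs

For triangle equivalences, (1)–(4) form the main result of Puthenpurakal [P1, 1.1, 1.4, 1.5(1), 1.7], where the rings in (2)–(4) are Henselian. There, (1) is proved by reducing complexity with Eisenbud operators and descending from the completion. Parts (2)–(4) rest on the existence and uniqueness of Auslander–Reiten triangles. They also use the extremality of the summands of the MCM approximation of the maximal ideal, and the existence of Ulrich modules.

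Matsui [Ma, Proposition 4.6] had shown that triangle equivalences preserve freeness on the punctured spectrum. Using this, the sequel [P2, Theorem 1.1] removes the Henselian hypothesis from (2) and from a version of (3). It reduces to the argument of [P1] through completions and Karoubi envelopes.

The sequel also shows that complexity and curvature are preserved [P2, Theorem 1.2], which gives a second route to (1). That proof combines Matsui's result, Takahashi's generation theorem, an induction over a thick subcategory, and a comparison of lengths over centres of endomorphism rings. We use the same idea of comparing lengths.

For $\mathbb C$-linear equivalences between complete isolated singularities, Kalck [Ka, Corollary 2.5] deduces (2) from the uniqueness of Serre functors [BK]. That argument needs a common ground field over which to dualize.

### What is new

The main contribution is the proof. We dualize over the endomorphism ring of an object, which every additive equivalence preserves. The Serre functor argument then works with no common ground ring and with arbitrary singular locus. The same ring gives (4) at once, and gives (1) by one chain of inequalities.

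We use no cohomology operators, Auslander–Reiten triangles, Krull–Schmidt decompositions, Karoubi envelopes, or extremal or Ulrich modules. We use no result of [P1], [P2] or [Ma]. The four lemmas below are variants of standard facts, and each is proved in full.

The proof also gives two improvements. First, $F$ need not be exact, and the isomorphisms $F\Sigma X\cong\Sigma FX$ need not be natural. Second, (3) and (5) are obtained for arbitrary MCM modules. Part (3) is stated for arbitrary $M$ in [P1], but the argument there needs an Auslander–Reiten triangle ending at $M$. It therefore covers only modules free on the punctured spectrum, a hypothesis that [P2] adds.

## 2. Classical background

In Sections 2 and 3, $(R,\mathfrak m,k)$ is a Gorenstein local ring of dimension $d$, and $I$ is the injective hull of $k$. We write $\ell$ for length and $\beta_n$ for Betti numbers. Besides textbook commutative algebra, we use the following three facts about a single ring.

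**(A) The stable category** [Bu, Theorem 4.4.1 and Chapter 6]. The category $\underline{\mathrm{CM}}(R)$ is equivalent, as an $R$-linear triangulated category, to $D^b(\operatorname{mod}R)/\operatorname{perf}R$. We identify the two. Thus every finitely generated module is an object, and short exact sequences give triangles.

Write $[X,Y]$ for the morphisms in this category. They form a finitely generated $R$-module. For finitely generated modules $L,L'$ and $n>d$, we have $[L',\Sigma^nL]=\operatorname{Ext}^n_R(L',L)$.

An MCM module $M$ has a complete resolution $P$, which is an exact complex of finite free modules with $M=\operatorname{coker}(P^{-1}\to P^0)$. Naturally in $L$,
$$[M,\Sigma^nL]=H^n\operatorname{Hom}_R(P,L)\qquad(n\in\mathbb Z).$$
In particular, $[M,L]$ is $\operatorname{Hom}_R(M,L)$ modulo the maps that factor through a free module.

**(B) Gulliksen's criterion** [Gul, Theorem 2.3]. For $c\ge0$, the ring $R$ is a complete intersection of codimension at most $c$ if and only if $\beta_n(k)=O(n^{c-1})$. Both earlier routes to (1) also need this criterion.

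**(C) Resolutions over hypersurfaces.** Let $R=Q/(f)$ with $Q$ regular local. Then $\Sigma^2X\cong X$ for every object $X$ [Ei, Theorem 6.1].

Let $x_1,\dots,x_r$ be a regular system of parameters of $Q$, and suppose $f=\sum x_iy_i\ne0$ with all $y_i$ nonunits. Tate [Tat, Theorem 4] constructed the minimal free resolution of $k$ over $R$. For $n>r$, its $n$th differential is
$$\partial_n=\sum_i\bigl(x_i\iota_i+y_i\,e_i\wedge-\bigr)\colon\ \bigoplus_{j\equiv n\ (2)}\Lambda^jR^r\longrightarrow\bigoplus_{j\equiv n-1\ (2)}\Lambda^jR^r .$$
Here $e_1,\dots,e_r$ is the standard basis, and $\iota_i$ is contraction with the $i$th dual basis vector.

## 3. Four lemmas

The first lemma is the observation stated in the abstract. It is familiar for Artin algebras; compare [ARS, Chapter II].

**Lemma 1.** *Let $E$ be a module-finite $R$-algebra, not necessarily commutative, and let $V$ be a left $E$-module.*

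(a) *$\ell_E(V)\le\ell_R(V)\le\ell_R(E/\mathfrak mE)\,\ell_E(V)$.*

(b) *There is a left $E$-module $J_E$, determined up to isomorphism by the ring $E$ alone, such that $\operatorname{Hom}_R(V,I)\cong\operatorname{Hom}_E(V,J_E)$ naturally in $V$.*

*Proof.* By Nakayama's lemma, every simple $E$-module is a quotient of $E/\mathfrak mE$. This gives (a).

For (b), put $J_E=\operatorname{Hom}_R(E,I)$. Adjunction gives the isomorphism and shows that $J_E$ is injective. Each element of $J_E$ is killed by a power of $\mathfrak m$, so it generates a submodule of finite length. Hence $J_E$ is the injective hull of its socle.

Let $S$ be a simple $E$-module, let $\Delta=\operatorname{End}_E(S)$, and let $s$ be the multiplicity of $S$ in that socle. Then
$$s\,\ell_R(\Delta)=\ell_R\operatorname{Hom}_E(S,J_E)=\ell_R\operatorname{Hom}_R(S,I)=\ell_R(S).$$
So $s=\dim_\Delta S$, which depends only on $E$ and $S$. ∎

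Put $E_X=[X,X]$. Call an object $X$ *artinian* if the ring $E_X$ is left artinian. By Lemma 1(a), this means that $\ell_R(E_X)<\infty$. Modules of finite length are artinian objects, since a power of $\mathfrak m$ kills them.

Part (b) of the next lemma is the usual Koszul splitting argument; compare [Tak, §2].

**Lemma 2.** (a) *An MCM module is an artinian object if and only if it is free on the punctured spectrum. All objects are artinian if and only if $R$ is an isolated singularity.*

(b) *Every artinian object is a direct summand, in the stable category, of a module of finite length.*

*Proof.* (a) Let $M$ be MCM and let $\mathfrak p$ be a prime. Then $(E_M)_{\mathfrak p}$ is the stable endomorphism ring of $M_{\mathfrak p}$, which vanishes exactly when $M_{\mathfrak p}$ is free. This proves the first claim.

If $R_{\mathfrak p}$ is regular, then every MCM module is free at $\mathfrak p$. Conversely, if the MCM module $\Omega^d(R/\mathfrak p)$ is free at $\mathfrak p$, then the residue field of $R_{\mathfrak p}$ has finite projective dimension, so $R_{\mathfrak p}$ is regular.

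(b) Represent the object by an MCM module $M$. Choose a system of parameters $x_1,\dots,x_d$ annihilating $E_M$, and put $M_i=M/(x_1,\dots,x_i)M$. If the object $M_i$ is a direct sum of shifts of $M$, then $x_{i+1}$ acts on it as zero. The exact sequence
$$0\to M_i\xrightarrow{x_{i+1}}M_i\to M_{i+1}\to0$$
then gives $M_{i+1}\cong M_i\oplus\Sigma M_i$. By induction, $M$ is a summand of $M_d$, which has finite length. ∎

Next comes Auslander's duality formula [Au], written so that its right side does not mention $R$.

**Lemma 3.** *For every object $X$ there is an isomorphism of abelian groups, natural in the artinian object $Y$,*
$$[\Sigma^{1-d}X,Y]\cong\operatorname{Hom}_{E_X}\bigl([Y,X],J_{E_X}\bigr).$$

*Proof.* We may take $X$ and $Y$ to be MCM modules. Let $P$ be a complete resolution of $X$, and put
$$C=\operatorname{Hom}_R(Y,P)=Y^*\otimes_RP,\qquad\text{where }Y^*=\operatorname{Hom}_R(Y,R).$$
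Since $X\cong\ker(P^1\to P^2)$, we have $H^1C=[Y,X]$. Since $Y$ is reflexive, $\operatorname{Hom}_R(C,R)\cong\operatorname{Hom}_R(P,Y)$. Since $Y$ is free on the punctured spectrum, every $H^nC$ has finite length.

Let $0\to R\to I^0\to\dots\to I^d=I\to0$ be the minimal injective resolution. The terms of $C$ are MCM, so $\operatorname{Ext}^{>0}_R(C^n,R)=0$. Hence we have an exact sequence of complexes
$$0\to\operatorname{Hom}_R(C,R)\to\operatorname{Hom}_R(C,I^0)\to\dots\to\operatorname{Hom}_R(C,I^d)\to0 .$$
For $j<d$, the injective module $I^j$ has zero socle, so
$$H^n\operatorname{Hom}_R(C,I^j)=\operatorname{Hom}_R(H^{-n}C,I^j)=0\quad\text{for all }n.$$
The connecting maps therefore give
$$[X,\Sigma^{d-1}Y]\cong H^{d-1}\operatorname{Hom}_R(C,R)\cong H^{-1}\operatorname{Hom}_R(C,I)=\operatorname{Hom}_R([Y,X],I).$$
Every step is natural in $Y$. Now apply Lemma 1(b). ∎

The last lemma says that Yoneda's lemma can be tested on modules of finite length. Its Artin–Rees step follows an idea of Guralnick [Gur].

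**Lemma 4.** *Suppose that $[M,-]$ and $[N,-]$ are isomorphic as functors from modules of finite length to abelian groups. Then $M\cong N$ in $\underline{\mathrm{CM}}(R)$.*

*Proof.* Let $\eta\colon[M,-]\to[N,-]$ be an isomorphism. We may take $M$ and $N$ to be MCM modules without nonzero free summands. Every map $M\to R$ then lands in $\mathfrak m$, so $[M,k]=\operatorname{Hom}_R(M,k)$.

Fix a finite free presentation $P_1\xrightarrow{\partial}P_0\to N\to0$, and let $W=\{u\partial: u\in\operatorname{Hom}_R(P_0,M)\}$. By the Artin–Rees lemma, there is $n\ge1$ such that
$$W\cap\mathfrak m^n\operatorname{Hom}_R(P_1,M)\subseteq\mathfrak mW .$$

Let $\pi\colon M\to M/\mathfrak m^nM$ be the projection, and represent $\eta(\pi)$ by a homomorphism $h\colon N\to M/\mathfrak m^nM$. If $g\colon M/\mathfrak m^nM\to k$ satisfies $gh=0$, then $\eta(g\pi)=0$ by naturality. Hence $g\pi=0$, and so $g=0$. Thus $h$ is surjective.

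Lift $h$ to a map $u\colon P_0\to M$. Then $u\partial$ lands in $\mathfrak m^nM$, so $u\partial=v\partial$ for some $v\in\mathfrak m\operatorname{Hom}_R(P_0,M)$. Now $u-v$ induces a map $N\to M$, which is surjective by Nakayama's lemma.

By symmetry there is also a surjection $M\to N$. A surjective endomorphism of a noetherian module is bijective, so $M\cong N$. ∎

## 4. Proof of the theorem

Let $k$ and $k'$ be the residue fields of $A$ and $B$. The hypothesis gives $F\Sigma^nX\cong\Sigma^nFX$ for all $X$ and all $n\in\mathbb Z$, and it also holds for a quasi-inverse of $F$. The functor $F$ induces ring isomorphisms $E_X\cong E_{FX}$.

**Proof of (4).** An object $X$ is artinian if and only if $FX$ is. Apply Lemma 2(a).

**Proof of (1).** The object $Fk$ is artinian. By Lemma 2(b), it is a summand of a $B$-module $L$ of finite length. The groups $[k,\Sigma^nk]$ and $[Fk,\Sigma^nFk]$ are isomorphic as right modules over $E_k\cong E_{Fk}$. Apply Lemma 1(a) to the opposite ring, once over $A$ and once over $B$. With $\lambda=\ell_A(E_k)$ and $n>\max(a,b)$, we get
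$$\beta_n^A(k)=\ell_A[k,\Sigma^nk]\le\lambda\,\ell_B[Fk,\Sigma^nFk]\le\lambda\,\ell_B\operatorname{Ext}^n_B(L,L)\le\lambda\,\ell_B(L)^2\,\beta_n^B(k').$$
The last inequality follows by taking a composition series of $L$ in each variable. By symmetry, $\beta_n^A(k)$ and $\beta^B_n(k')$ eventually agree up to a constant factor. Now (B) gives (1).

**Proof of (5).** Apply Lemma 3 over $A$ and over $B$. Naturally in the artinian object $Y$,
$$
\begin{aligned}
{}[\Sigma^{1-a}X,Y]&\cong\operatorname{Hom}_{E_X}\bigl([Y,X],J_{E_X}\bigr)\\
&\cong\operatorname{Hom}_{E_{FX}}\bigl([FY,FX],J_{E_{FX}}\bigr)\\
&\cong[\Sigma^{1-b}FX,FY]\cong[\Sigma^{1-b}X,Y].
\end{aligned}
$$
The second isomorphism holds because $J_E$ depends only on the ring $E$. Lemma 4 gives $\Sigma^{1-a}X\cong\Sigma^{1-b}X$, as required. (For artinian $X$, such as $X=k$, the ordinary Yoneda lemma suffices.)

**Proof of (2).** Suppose $a\ne b$. By (5), the sequence $\ell_A[k,\Sigma^nk]$ is periodic. So the Betti numbers of $k$ are bounded, and $A$ is a hypersurface by (B).

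**Proof of (3).** Let $A$ be a hypersurface and let $M$ be an MCM module. By (C), the completions of $M$ and $\Omega^2M$ are stably isomorphic. By (A), completing an MCM module $N$ does not change the functor $[N,-]$ on modules of finite length. Hence $\Omega^2M\cong M$ in $\underline{\mathrm{CM}}(A)$ by Lemma 4. If $a-b$ is odd, this and (5) give $\Omega M\cong M$ for every $M$. This proves the first claim.

Now suppose that $A$ has multiplicity at least three. Then $\widehat A=Q/(f)$ with $(Q,\mathfrak q)$ regular local and $f\in\mathfrak q^3$. In (C) we may take all $y_i\in\mathfrak q^2$, so that
$$\partial_n\equiv\sum_i x_i\iota_i\pmod{\mathfrak q^2}\qquad(n>r).$$
The $x_i$ are linearly independent modulo $\mathfrak q^2$, and the elements of $\Lambda k^r$ killed by all the $\iota_i$ are exactly the scalars. So $\partial_n$ sends some minimal generator into $\mathfrak q^2$ times its target if and only if $n$ is even.

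This property is unchanged by changes of basis. By uniqueness of minimal presentations, the completions of $\Omega^{r+1}k$ and $\Omega^{r+2}k$ are not isomorphic, so neither are the modules themselves. Stably isomorphic MCM modules have isomorphic minimal syzygies. Hence the MCM module $M=\Omega^rk$ is not stably isomorphic to $\Omega M$. ∎

## 5. Two remarks

**Betti numbers of other modules.** Let $M$ be an MCM $A$-module. Apply the argument for (1) to the right $E_M$-modules $[M,\Sigma^nk]$. For a constant $\lambda'$ and all large $n$, it gives
$$\beta_n^A(M)\le\lambda'\,\ell_B\operatorname{Ext}_B^n(FM,L)\le\lambda'\,\ell_B(L)\,\beta_n^B(FM).$$
By symmetry, the Betti numbers of $M$ and $FM$ eventually agree up to a constant factor. This recovers the invariance of complexity and curvature in [P2, Theorem 1.2].

**The hypothesis in (3) is needed.** In particular, it must be read in the stable category, since otherwise $M=A$ would always satisfy it. Let $k=\mathbb F_2(t)$, $K=k(\sqrt t)$ and $V=K[[y]]$, and put
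$$A=k+yV\cong k[[x,y]]/(x^2+ty^2),\qquad B=K[x]/(x^2).$$
An MCM $A$-module $M$ without free summands equals $\operatorname{Hom}_A(M^*,yV)$. It is thus a torsion-free, hence free, $V$-module. Moreover $E_V=V/yV=K$.

So both stable categories are equivalent to the category of finite-dimensional $K$-vector spaces. Both shifts are $k$-linear, so they are isomorphic to the identity because $\operatorname{Aut}(K/k)$ is trivial. All triangles split. The two categories are therefore triangle equivalent, although $\dim A-\dim B=1$.
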